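\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\CK}{{\mathcal{K}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\infle}{\precsim_{\infty}}

\begin{document}

\title[The Global Glimm Problem and pure infiniteness]
{The Global Glimm Problem for locally purely infinite $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Global Glimm Problem asks whether every $C^*$-algebra without
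elementary subquotients has almost full square-zero elements in each of
its hereditary subalgebras. We show that this is so for all exact locally
purely infinite $C^*$-algebras, in particular for continuous fields of
Kirchberg algebras over spaces of arbitrary dimension. Exactness can be
replaced by the much weaker condition that some separable operator space
embeds in no simple subquotient. Under the same condition, weak pure
infiniteness implies pure infiniteness. Thus a separable counterexample to
the question of Kirchberg and R\o rdam, if there is one, must have
uncountably many non-isomorphic simple subquotients.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By a lemma of Glimm, an irreducible representation of dimension at least
two is nonzero on some element of square zero. It is much harder to find
one such element that serves many representations at once. A $C^*$-algebra
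$A$ has the {\it Global Glimm Property} if for every $a\in A_+$ and $\ep>0$
there is $r\in\overline{aAa}$ such that $r^2=0$ and $(a-\ep)_+$ belongs to
the ideal generated by $r$. An algebra with this property has no
elementary subquotients, and the {\it Global Glimm Problem} asks for the
converse (see \cite{TV, V} and \cite[Section 21]{STW}).

The converse holds for algebras of real rank zero \cite{ER}, of stable
rank one \cite{APRT}, and of topological dimension zero \cite{NTV}. For
continuous fields, Blanchard and Kirchberg obtained it under a restriction
on the dimension of the base space:

\begin{thm}\label{thm-BK} {\rm (\cite{BK1})}
If the primitive ideal space of $A$ is Hausdorff and finite dimensional,
and no simple quotient of $A$ is elementary, then $A$ has the Global Glimm
Property.
\end{thm}

The property was introduced by Kirchberg and R\o rdam \cite{KR2} in their
study of pure infiniteness. They asked whether weak, ordinary and strong
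pure infiniteness coincide (\cite[Question 9.5]{KR2},
\cite[Problem LXXII]{STW}), and showed that a weakly purely infinite
algebra is purely infinite exactly when it has the Global Glimm Property
\cite[Proposition 4.15]{KR2}. A large part of their question was answered
recently:

\begin{thm}\label{thm-OA} {\rm (\cite{OA1})}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}
\item[(a)] If $A$ is purely infinite, then it is strongly purely infinite.
\item[(b)] If $A$ is exact and weakly purely infinite, then it is purely
infinite.
\end{enumerate}
\end{thm}

\noindent
Weak pure infiniteness is a uniform condition, since one integer $n$ has
to make $a^{\oplus n}$ properly infinite for all positive $a$. Its
pointwise counterpart is the {\it local pure infiniteness} of \cite{BK2},
which holds for every continuous field with simple purely infinite fibres.
When the base space is infinite dimensional, neither of the two theorems
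gives the Global Glimm Property for such fields in general, even if all
the fibres are $\CO_\infty$.

In this paper we dispense with the bound on the dimension and with the
integer $n$, and we weaken exactness to a condition on simple subquotients
alone. Call a class of $C^*$-algebras {\it small} if there is a separable
operator space that embeds completely isometrically in none of its members.

\vskip 1pc

Section 2 fixes notation and collects known facts. We see there, from a
theorem of Junge and Pisier \cite{JP}, that the exact algebras, the
algebras with the local lifting property, and any countable family of
separable algebras together form a small class.

\vskip 1pc

Section 3 contains the perturbation arguments. We show that the full
elements are dense in a unital properly infinite algebra whose simple
quotients form a small class (Proposition~\ref{prop-full}). We then use
this to perturb a self-adjoint element of a locally purely infinite
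algebra so that it is not scalar anywhere on a given compact set of
primitive ideals (Proposition~\ref{prop-nonscalar}).

\vskip 1pc

In Section 4 such elements are turned into elements of square zero, which
gives our main result:

\begin{thm} {\rm (Theorem~\ref{thm-GGP})}
A locally purely infinite $C^*$-algebra whose simple subquotients form a
small class has the Global Glimm Property. In particular, every exact
locally purely infinite $C^*$-algebra has this property.
\end{thm}

\noindent
The same proof takes Theorem~\ref{thm-OA}.(b) beyond exact algebras:

\begin{thm} {\rm (Theorem~\ref{thm-KR})}
A weakly purely infinite $C^*$-algebra whose simple subquotients form a
small class is purely infinite.
\end{thm}

\noindent
This applies, for instance, to a continuous field whose fibres are all
isomorphic to one arbitrary separable simple algebra. We have not been
able to remove smallness from either theorem. So we do not settle the
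question of Kirchberg and R\o rdam for all non-exact algebras, nor the
Global Glimm Problem in general.

The closest earlier work is \cite{OA1}, and two ideas come from there. One
is that a fixed element of an exact algebra cannot reproduce arbitrary
matrices in quotients. The other is to use this to prevent cancellation
over a compact set of primitive ideals. Both proofs of
Theorem~\ref{thm-OA}.(b) in \cite{OA1} rely on the integer $n$. What is
new here is the use of a simple test algebra, which moves the obstruction
into a simple quotient, and the splitting in Lemma~\ref{lem-local}, which
confines it to unital quotients and needs no uniform bound. No result of
\cite{OA1} enters our proofs, except that Theorem~\ref{thm-OA}.(a)
supplies condition (c) in Theorem~\ref{thm-KR}.

\section{Preliminaries}

\subsection{Primitive ideals and hereditary subalgebras}

Ideals are closed and two-sided, and a {\it subquotient} of $A$ is an
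algebra $I/J$ with $J\subset I$ ideals of $A$. We write $I(x)$ for the
ideal generated by $x$, and call $x$ {\it full} if $I(x)=A$. For
$a\in A_+$, let $\Her(a)=\overline{aAa}$. By $\tilde A$ we mean $A$ with a
new unit adjoined, and irreducible representations of $A$ are extended
unitally to $\tilde A$. For $x\in A$ and $\ep>0$, set
\begin{align*}
U(x)&:=\{P\in\Prim(A): x\notin P\},\\
C(x,\ep)&:=\{P\in\Prim(A): \|x+P\|\geq\ep\}.
\end{align*}
Compact sets are not assumed to be Hausdorff or closed.

\begin{remarks}\label{rmk-prim}
The following facts are standard (see \cite[Chapter 4]{P}).
\begin{enumerate}
\item[(a)] The sets $\{P:\|x+P\|>t\}$, $t\geq 0$, are open, and
$C(x,\ep)$ is compact. Hence a compact subset of $U(a)$, $a\in A_+$, lies
in $U((a-\dt)_+)\subset C(a,\dt)$ for some $\dt>0$. Also, $x\in I(y)$ if
and only if $U(x)\subset U(y)$.

\item[(b)] If $\pi$ is an irreducible representation of $A$, and
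$x,y\in\tilde A$ satisfy $\pi(x)\neq 0$ and $\pi(y)\neq 0$, then
$\pi(xdy)\neq 0$ for some $d\in A$.

\item[(c)] Let $B=\Her(a)$. The map $P\mapsto P\cap B$ is a homeomorphism
from $U(a)$ onto $\Prim(B)$, and we identify these spaces. If $\pi$ is an
irreducible representation of $B$, then $\pi(a)$ is injective. Every simple
quotient of $B$ is isomorphic to a hereditary subalgebra of a simple
subquotient of $A$.
\end{enumerate}
\end{remarks}

\subsection{Cuntz comparison}

For positive matrices $a,b$ over $A$, the relation $a\precsim b$ means that
$x_k^*bx_k\to a$ for some rectangular matrices $x_k$. It is preserved by
$*$-homomorphisms, and it does not change on passing to a hereditary
subalgebra over which $a$ and $b$ are defined. It holds as soon as
$(a-\ep)_+\precsim b$ for all $\ep>0$ (see \cite[Section 2]{KR1}). The
direct sum of $k$ copies of $a$ is denoted by $a^{\oplus k}$. For
$z,e\in A_+$ we write
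$$z\infle e\quad\text{if}\quad z^{\oplus k}\precsim e\ \text{ for all }k\geq 1.$$

\begin{lem}\label{lem-cuntz}
Let $z,e\in A_+$ satisfy $z\infle e$.
\begin{enumerate}
\item[(a)] If $w\in I(z)_+$, then $w\infle e$.
\item[(b)] For $k\geq 1$ and $\dt>0$, there are
$v_1,\dots,v_k\in\overline{eA}$ such that $v_i^*v_i=(z-\dt)_+$ for all $i$
and $v_i^*v_j=0$ for $i\neq j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For each $\ep>0$ there is an $l$ with $(w-\ep)_+\precsim z^{\oplus l}$
(\cite[Proposition 2.7]{KR1}), so $(w-\ep)_+^{\oplus k}\precsim e$ for
all $k$.

(b) By \cite[Proposition 2.6]{KR1}, there are $\dt'>0$ and a row $x$ over
$A$ such that $(z-\dt)_+^{\oplus k}=x^*(e-\dt')_+x$. Take the entries of
$(e-\dt')_+^{1/2}x$.
\end{proof}

\subsection{Locally and weakly purely infinite $C^*$-algebras}

A positive element $a$ is {\it properly infinite} if $a\oplus a\precsim a$;
we allow $a=0$. A nonzero unital algebra is properly infinite if its unit
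is, that is, if it contains two isometries with orthogonal ranges. It then
contains a unital copy of the simple algebra $\CO_\infty$.

\begin{dfn} (\cite{KR1, KR2} and \cite[Definition 1.3]{BK2})
A $C^*$-algebra $A$ is
\begin{enumerate}
\item[(i)] {\it purely infinite} if every $a\in A_+$ is properly infinite
(see \cite[Theorem 4.16]{KR1}),
\item[(ii)] {\it weakly purely infinite} if there is an $n\geq 1$ such
that $a^{\oplus n}$ is properly infinite for every $a\in A_+$,
\item[(iii)] {\it locally purely infinite} if for every $a\in A_+$ and
$P\in U(a)$, the algebra $\Her(a)$ has a stable $C^*$-subalgebra that is
not contained in $P$.
\end{enumerate}
\end{dfn}

\noindent
Strong pure infiniteness is defined in \cite[Section 5]{KR2}, where it is
shown to imply (i); we will not work with its definition. Of (ii) and
(iii), only the following consequence is needed for the Global Glimm
Property:
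$$
(*)\ \left\{\begin{array}{l}
\text{for every $a\in A_+$ and $P\in U(a)$, there are $z,e\in\Her(a)_+$}\\
\text{such that $ze=0$, $z\infle e$, and $P\in U(z)$.}
\end{array}\right.
$$
Note that $(*)$ passes from $A$ to each $\Her(a)$.

\begin{lem}\label{lem-star}
If $A$ is locally purely infinite or weakly purely infinite, then it
satisfies $(*)$.
\end{lem}

\begin{proof}
Let $a\in A_+$ and $P\in U(a)$. In the first case, $\Her(a)$ contains an
algebra $D\otimes\CK$ which is not contained in $P$. Choose $d\in D_+$
with $d\otimes e_{11}\notin P$, and put $z=d\otimes e_{11}$ and
$e=d\otimes\sum_{j\geq 2}2^{-j}e_{jj}$.

In the second case, let $n$ be as in (ii), and let $\pi$ be an irreducible
representation of $\Her(a)$ with kernel $P\cap\Her(a)$. It is infinite
dimensional, because $\pi(a)^{\oplus n}$ is nonzero and properly infinite.
Glimm's lemma (\cite[Proposition 3.10]{RR}) gives a nonzero
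$*$-homomorphism from $C_0((0,1])\otimes M_{n+1}$ to $\pi(\Her(a))$. The
domain is projective \cite{L}, so this lifts to a $*$-homomorphism $\phi$
into $\Her(a)$. With $\iota(t)=t$, put $z=\phi(\iota\otimes e_{11})$ and
$e=\phi(\iota\otimes(1-e_{11}))$. Then $ze=0$ and $z\notin P$. Since $e$ is
Cuntz equivalent to the properly infinite element $z^{\oplus n}$, we have
$z\infle e$.
\end{proof}

\subsection{Small classes of $C^*$-algebras}

\begin{dfn}
A class of $C^*$-algebras is {\it small} if there is a separable operator
space that does not embed completely isometrically in any member of the
class.
\end{dfn}

Junge and Pisier \cite[Section 2]{JP} proved that the three dimensional
operator spaces form a non-separable space for the completely bounded
Banach--Mazur distance, whereas the three dimensional subspaces of a given
separable operator space form a separable subset. This is the source of
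our examples.

\begin{lem}\label{lem-small}
The following classes are small:
\begin{enumerate}
\item[(a)] the $C^*$-subalgebras of a fixed separable $C^*$-algebra,
\item[(b)] the exact $C^*$-algebras,
\item[(c)] the $C^*$-algebras with the local lifting property,
\item[(d)] any countable union of small classes.
\end{enumerate}
\end{lem}

\begin{proof}
By the result just quoted, for each separable $C^*$-algebra there is a
three dimensional operator space that does not embed completely
isometrically in it. This proves (a). It also proves (b), because a finite
dimensional subspace of an exact algebra generates a separable exact
algebra, which embeds in $\CO_2$ by \cite{KP}.

For (c), write the unitization of the algebra as a quotient of the full
$C^*$-algebra of a free group. Every finite dimensional operator system in
it has a unital completely positive lift, and such a lift is completely
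isometric. So its finite dimensional subspaces all embed in the separable
algebra $C^*(\mathbb F_\infty)$.

For (d), take the $c_0$-direct sum of the omitted operator spaces.
\end{proof}

\section{Self-adjoint elements that are nowhere scalar}

\subsection{Full elements of properly infinite $C^*$-algebras}

Fix a free ultrafilter $\om$ on $\mathbb N$, and let $s_1,s_2,\dots$ be the
isometries generating $\CO_\infty$. An operator space sitting in a
$C^*$-algebra may be damaged when we pass to a quotient. To prevent this,
we first enclose it in a simple algebra.

\begin{lem}\label{lem-test}
Every separable operator space $F$ embeds completely isometrically in a
separable simple $C^*$-subalgebra $E$ of the ultrapower $(\CO_\infty)_\om$
with $1\in E$.
\end{lem}

\begin{proof}
We may assume $F\subset B(\ell^2)$. For $x=(x_{ij})\in F$, put
$\psi_k(x)=\sum_{i,j\leq k}x_{ij}s_is_j^*$. This is the compression to the
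first $k$ coordinates followed by an embedding of $M_k$ in $\CO_\infty$.
At every matrix level the norms of the compressions of an operator
increase to its norm, so $x\mapsto(\psi_k(x))_k$ is a complete isometry
into $(\CO_\infty)_\om$. This ultrapower is simple
(\cite[Proposition 6.2.6]{R}), and every separable subset of a simple
$C^*$-algebra lies in a separable simple subalgebra (\cite[II.8.5]{B}).
\end{proof}

The next proposition is a variant of the exactness obstruction of
\cite{OA1}.

\begin{prop}\label{prop-full}
Let $D$ be a unital properly infinite $C^*$-algebra whose simple quotients
form a small class. Then the full elements are dense in $D$.
\end{prop}

\begin{proof}
Suppose that some ball in $D$ contains no full element. After scaling, we
have $y\in D$ such that $y-x$ is not full whenever $\|x\|\leq 1$. We show
that every separable operator space $F$ then embeds completely
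isometrically in a simple quotient of $D$, contrary to the assumption.

Regard $\CO_\infty$ as a unital subalgebra of $D$, and let $E$ be given by
Lemma~\ref{lem-test}. Choose generators $e_1,e_2,\dots$ of $E$ with
$\|e_j\|\leq 2^{-j}$, and represent $e_j$ by a sequence $(e_{j,k})_k$ in
$\CO_\infty$ with $\|e_{j,k}\|\leq 2^{-j}$. The element
$$x_k:=\sum_{j\geq 1}s_je_{j,k}$$
has norm at most $1$, so $y-x_k$ lies in a maximal ideal $M_k'$ of $D$.
Multiplying on the left by $s_j^*$, we get
\begin{equation}\label{eq-match}
s_j^*y-e_{j,k}\in M_k'\quad\text{for all } j,k\geq 1.
\end{equation}

Let $Q$ be the ultraproduct of the algebras $D/M_k'$ along $\om$, and let
$\rho:D\to Q$ be the unital $*$-homomorphism given by the quotient maps.
Each quotient map is isometric on $\CO_\infty$, so these maps also induce
a unital embedding $\theta:(\CO_\infty)_\om\to Q$. By (\ref{eq-match}),
$\theta(e_j)=\rho(s_j^*y)$ for all $j$. Thus $\theta(E)$ is a subalgebra of
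$\rho(D)$ with the same unit.

Let $S$ be a simple quotient of the unital algebra $\rho(D)$. Then $S$ is a
simple quotient of $D$. The composition $E\to\rho(D)\to S$ is unital, hence
injective since $E$ is simple. So $F$ embeds completely isometrically
in $S$.
\end{proof}

\subsection{Perturbation over a compact set of primitive ideals}

For a self-adjoint element $h$ of a $C^*$-algebra $B$, consider the open set
$$V(h):=\bigcup_{d\in B}U(hd-dh)\subset\Prim(B).$$
If $\pi$ is irreducible, then $\ker\pi\in V(h)$ exactly when $\pi(h)$ is not
a scalar multiple of the identity. For $C\subset\Prim(B)$, put
$$N(C):=\{h\in B_{sa}: C\subset V(h)\}.$$

\begin{remark}\label{rmk-open}
If $C$ is compact, then $N(C)$ is open in $B_{sa}$. Indeed, for $h\in N(C)$
there are $d_1,\dots,d_k\in B$ and $\dt>0$ such that
$\max_j\|hd_j-d_jh+P\|>\dt$ for all $P\in C$. The same holds with $\dt/2$
for every self-adjoint element close enough to $h$.
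\end{remark}

Proposition~\ref{prop-full} needs isometries, and these exist only over a
closed set of primitive ideals, which may have empty interior. The point
of the following lemma is that off a suitable closed set, $h$ has a corner
that is almost zero, and in that corner it can be changed at will.

\begin{lem}\label{lem-local}
Let $B$ satisfy $(*)$, and assume that its unital simple quotients form a
small class. Then every $P_0\in\Prim(B)$ has a neighborhood $U(z)$,
$z\in B_+$, such that $N(C)$ is dense in $B_{sa}$ for each compact set
$C\subset U(z)$.
\end{lem}

\begin{proof}
By $(*)$ there are $z_1,e_1\in B_+$ with
$$z_1e_1=0,\qquad z_1\infle e_1,\qquad P_0\in U(z_1).$$
Choose $\dt>0$ with $\|z_1+P_0\|>2\dt$, and set
$$g_1:=\min\{z_1/\dt,1\},\qquad g:=\min\{(z_1-\dt)_+/\dt,1\},\qquad
e:=(z_1-2\dt)_+.$$
Then $g_1g=g$, $ge=e$, $e_1e=0$, and $P_0\in U(e)$. Applying $(*)$ to $e$,
we find $z\in B_+$ with
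$$z\infle e,\qquad P_0\in U(z).$$
Let $C\subset U(z)$ be compact, $h\in B_{sa}$, and $\ep>0$. We perturb $h$
three times.

\vskip .5pc
\noindent
{\bf Step 1}. Let $(u_\ld)$ be an approximate unit of positive
contractions for $I(z_1)$. The element
$$p:=(1-g_1)(1-u_\ld)(1-g_1)\in\tilde B$$
is a positive contraction with $1-p\in I(z_1)$ and $pg=0$. Since
$(1-g_1)hg\in I(z_1)$, we can fix $\ld$ so that $\|phg\|<\ep/2$. Put
$$b:=(p-\tfrac12)_+,\qquad b':=\min\{2p,1\}.$$
Then $bb'=b$ and $bg=b'g=0$, and in particular $be=0$. From
$b'^2\leq 4p^2$ we get $\|b'hg\|<\ep$. The self-adjoint element
$$h_0:=h-b'hg-ghb'\in B$$
satisfies $\|h_0-h\|<2\ep$ and
$$bh_0e=bhe-bb'hge-bghb'e=bhe-bhe-0=0.$$

\vskip .5pc
\noindent
{\bf Step 2}. We find $h_1\in B_{sa}$ such that $\|h_1-h_0\|<2\ep$,
\begin{equation}\label{eq-corner}
bh_1e=0,
\end{equation}
and, for every irreducible representation $\pi$ of $B$,
\begin{equation}\label{eq-closed}
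\pi(b)=0\ \Longrightarrow\ \pi(h_1)\text{ is not scalar}.
\end{equation}
Let $D$ be the quotient of $\tilde B$ by the ideal generated by $b$, and
write $\bar x$ for the image of $x$ in $D$. If $D=0$, take $h_1=h_0$.

Otherwise $\bar p\leq\frac12$, so the element $1-p\in I(z_1)$ is invertible
in $D$. Hence $B$ maps onto $D$, and $\bar z_1$ is full in $D$. By
Lemma~\ref{lem-cuntz}.(a) we have $1_D\infle\bar e_1$, and by
Lemma~\ref{lem-cuntz}.(b) there are isometries
$t_1,t_2\in\overline{\bar e_1D}$ with $t_1^*t_2=0$. Thus $D$ is properly
infinite. Its simple quotients are unital simple quotients of $B$, so
Proposition~\ref{prop-full} gives $x\in D$ such that $\|x\|<\ep$ and
$t_1^*\bar h_0t_2+x$ is full.

The self-adjoint element $t_1xt_2^*+t_2x^*t_1^*$ belongs to
$\Her(\bar e_1)$, which is the image of $\Her(e_1)$. Lift it to a
self-adjoint $f\in\Her(e_1)$ with $\|f\|<2\ep$, and put $h_1:=h_0+f$. Since
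$fe=0$, we have (\ref{eq-corner}). If $\pi(b)=0$, then $\pi$ factors through
$D$ and is nonzero on the full element
$$t_1^*\bar h_1t_2=t_1^*\bar h_0t_2+x.$$
As $t_1^*t_2=0$, this proves (\ref{eq-closed}).

\vskip .5pc
\noindent
{\bf Step 3}. The set $C':=C\setminus V(h_1)$ is compact. If $\pi$ is
irreducible with $\ker\pi\in C'$, then $\pi(z)\neq 0$, and $\pi(b)\neq 0$ by
(\ref{eq-closed}). By Remarks~\ref{rmk-prim}.(b),
$\pi(bd(z-\eta)_+)\neq 0$ for some $d\in B$ and $\eta>0$. The open sets
$U(bd(z-\eta)_+)$ grow as $\eta$ decreases. So there are
$d_1,\dots,d_k\in B$ and one $\eta>0$ such that
$$C'\subset O:=\bigcup_{j=1}^kU(bd_j(z-\eta)_+).$$
By Lemma~\ref{lem-cuntz}.(b), choose $v_1,\dots,v_k\in\overline{eB}$ with
$v_j^*v_j=(z-\eta)_+$ and $v_i^*v_j=0$ for $i\neq j$. Put
$$w:=\sum_{j=1}^kbd_jv_j^*,\qquad h_2:=h_1+t(w+w^*),$$
where $t>0$ is so small that $\|h_2-h_1\|<\ep$. We have $bv_j=0$ because
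$be=0$, and $bh_1v_j=0$ by (\ref{eq-corner}). Therefore
\begin{equation}\label{eq-read}
bh_2v_j=t\,b^2d_j(z-\eta)_+\quad\text{for } 1\leq j\leq k.
\end{equation}

Now let $\pi$ be irreducible with $\ker\pi\in C$. Suppose first that
$\ker\pi\in O$. Since $\pi(b)$ and $\pi(b^2)$ have the same kernel,
(\ref{eq-read}) shows that $\pi(bh_2v_j)\neq 0$ for some $j$. As $bv_j=0$,
the operator $\pi(h_2)$ is not scalar. Suppose next that $\ker\pi\notin O$.
Then $\pi(bd_jv_j^*v_j)=0$, and so $\pi(bd_jv_j^*)=0$, for all $j$. Hence
$\pi(h_2)=\pi(h_1)$, which is not scalar because $\ker\pi\notin C'$.

Thus $h_2\in N(C)$, and $\|h_2-h\|<5\ep$.
\end{proof}

\begin{prop}\label{prop-nonscalar}
Let $B$ satisfy $(*)$, and assume that its unital simple quotients form a
small class. Then $N(C)$ is open and dense in $B_{sa}$ for every compact
set $C\subset\Prim(B)$.
\end{prop}

\begin{proof}
For each $P\in C$, take $z$ as in Lemma~\ref{lem-local} and $\dt>0$ with
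$$P\in U((z-\dt)_+)\subset C(z,\dt)\subset U(z).$$
Finitely many of the open sets $U((z-\dt)_+)$ cover $C$. Hence $C$ is
covered by compact sets $C_1,\dots,C_l$ for which $N(C_i)$ is dense. Each
$N(C_i)$ is open by Remark~\ref{rmk-open}, so their intersection is dense,
and it is contained in $N(C)$.
\end{proof}

\section{The Global Glimm Property and pure infiniteness}

\subsection{Square-zero elements in locally purely infinite $C^*$-algebras}

An element that is nowhere scalar cannot simply be cut in two by
functional calculus, since the place to cut depends on the representation.
We compare it instead with an average of its unitary conjugates. (A double
commutator serves a similar purpose in \cite{OA2}.)

\begin{prop}\label{prop-halving}
Let $A$ satisfy $(*)$, and assume that its simple subquotients form a small
class. If $a\in A_+$ and $C\subset U(a)$ is compact, then there are
$a_1,a_2\in\Her(a)_+$ such that $a_1a_2=0$ and $C\subset U(a_1)\cap U(a_2)$.
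\end{prop}

\begin{proof}
Put $B=\Her(a)$. Replacing $a$ by $\min\{a/\dt,1\}$ for a small $\dt>0$, we
may assume that $\|a+P\|=1$ for all $P\in C$. By
Remarks~\ref{rmk-prim}.(c), Proposition~\ref{prop-nonscalar} applies to $B$.
It gives $h\in B_{sa}$ with
$$\|h-a\|<\tfrac14,\qquad C(a,\tfrac14)\subset V(h).$$
Let $J$ be the ideal of $B$ generated by the commutators $hd-dh$, $d\in B$.
If a primitive ideal $P$ of $B$ contains $J$, then $P\notin V(h)$, so
$\|a+P\|<\frac14$ and $\|h+P\|<\frac12$. Hence $(h-\frac12)_+\in J$, and
there is a finite sum $c=\sum_ix_i(hd_i-d_ih)y_i$, with $x_i,d_i,y_i\in B$,
such that
\begin{equation}\label{eq-comm}
\|(h-\tfrac12)_+-c\|<\tfrac14.
\end{equation}
Choose a finite set $W=W^*$ of unitaries in $\tilde B$ whose linear span
contains $h$ and all of $x_i,d_i,y_i$, and put
$$f:=h-\frac1{|W|}\sum_{w\in W}w^*hw\in B_{sa}.$$

We claim that $C\subset U(f_+)$. If not, there is an irreducible
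representation $\pi$ of $B$ with $\ker\pi\in C$ and $\pi(f)\leq 0$. The
largest point $\ld$ of the spectrum of $\pi(h)$ satisfies $\ld>\frac34$.
Let $S$ be the nonempty set of states $\varphi$ on $\pi(C^*(W))$ with
$\varphi(\pi(h))=\ld$. For $\varphi\in S$ we have
$$\ld\leq\frac1{|W|}\sum_{w\in W}\varphi(\pi(w^*hw)),$$
and every term of the sum is at most $\ld$. So the state
$\varphi(\pi(w)^*\,\cdot\,\pi(w))$ again belongs to $S$ for each $w\in W$.
By induction,
$$\varphi\big(\pi(w)^*(\ld-\pi(h))\pi(w)\big)=0$$
for every product $w$ of elements of $W$. These products span a dense
subspace of $C^*(W)$, and $\ld-\pi(h)\geq 0$. Hence the GNS representation
of $\varphi\circ\pi$ on $C^*(W)$ sends $h$ to $\ld 1$, and so it sends $c$
to $0$. Then (\ref{eq-comm}) gives $\ld-\frac12<\frac14$, a contradiction.

By the claim there is $\eta>0$ with $C\subset U((f-\eta)_+)$. Put
$$a_1:=(f-\eta)_+,\qquad q:=(\eta-f)_+\in\tilde B,\qquad a_2:=qaq.$$
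Then $a_1,a_2\in B_+$ and $a_1a_2=0$. Let $\pi$ be any irreducible
representation of $B$, and let $\mu$ be the smallest point of the spectrum
of $\pi(h)$. If $\pi(q)=0$, then $\pi(f)\geq\eta$, and so
$\pi(h)\geq\mu+\eta$, which is absurd. Thus $\pi(q)\neq 0$. Since $\pi(a)$
is injective, $\pi(a_2)\neq 0$.
\end{proof}

It remains to connect the two halves. We combine finitely many local
connections by giving them orthogonal supports, much as in the proof of
\cite[Proposition 6.1]{KR3}.

\begin{prop}\label{prop-square}
Let $A$ satisfy $(*)$, and assume that its simple subquotients form a small
class. If $a\in A_+$ and $C\subset U(a)$ is compact, then there is
$r\in\Her(a)$ such that $r^2=0$ and $C\subset U(r)$.
\end{prop}

\begin{proof}
Let $a_1,a_2$ be as in Proposition~\ref{prop-halving}. By $(*)$ and
compactness, there are $z_1,\dots,z_l\in A_+$ such that
$$z_j\infle a_1\ \text{ for all } j,\qquad C\subset\bigcup_{j=1}^lU(z_j).$$
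Applying Proposition~\ref{prop-halving} repeatedly, starting from $a_2$, we
obtain mutually orthogonal $b_1,\dots,b_l\in\Her(a_2)_+$ with
$C\subset U(b_j)$ for all $j$.

If $P\in C\cap U(z_j)$, then by Remarks~\ref{rmk-prim}.(b) there is $d\in A$
with $b_jdz_j^2d^*b_j\notin P$. This is a positive element of
$\Her(b_j)\cap I(z_j)$. Passing to a finite subcover of $C$ and adding the
elements that belong to the same index, we find positive elements
$w_j\in\Her(b_j)\cap I(z_j)$, and then $\dt>0$, such that
$$C\subset\bigcup_{j=1}^lU((w_j-\dt)_+).$$
By Lemma~\ref{lem-cuntz}, $w_j\infle a_1$, and there is
$r_j\in\overline{a_1A}$ with $r_j^*r_j=(w_j-\dt)_+$. Then
$r_j\in\overline{a_1Ab_j}$.

Put $r:=r_1+\cdots+r_l$. This element lies in
$\overline{a_1Aa_2}\subset\Her(a)$, and $r^2=0$ since $a_2a_1=0$. For
$i\neq j$ we have $b_ib_j=0$, and hence $r_ir_j^*=0$. Thus
$rr^*=\sum_jr_jr_j^*$, and
$$U(r)=\bigcup_jU(r_j)=\bigcup_jU((w_j-\dt)_+)\supset C.\qedhere$$
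\end{proof}

\begin{thm}\label{thm-GGP}
Let $A$ be a locally purely infinite $C^*$-algebra whose simple
subquotients form a small class. Then $A$ has the Global Glimm Property. In
particular, every exact locally purely infinite $C^*$-algebra has the
Global Glimm Property.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-star}, $A$ satisfies $(*)$. Given $a\in A_+$ and $\ep>0$,
apply Proposition~\ref{prop-square} to $C=C(a,\ep)$. Then
$U((a-\ep)_+)\subset U(r)$, that is, $(a-\ep)_+\in I(r)$. The last assertion
follows from Lemma~\ref{lem-small}.(b), since exactness passes to ideals
and quotients (see \cite[Section 9.4]{BO}).
\end{proof}

For purely infinite fibres, the dimension hypothesis of
Theorem~\ref{thm-BK} can now be replaced by smallness.

\begin{cor}\label{cor-field}
Let $A$ be a $C^*$-algebra with Hausdorff primitive ideal space, all of
whose simple quotients are purely infinite. If these quotients are all
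exact, or all embed in one separable $C^*$-algebra, then $A$ has the Global
Glimm Property.
\end{cor}

\begin{proof}
Such an algebra is locally purely infinite by \cite[Proposition 5.1]{BK2}.
Since the points of $\Prim(A)$ are closed, every simple subquotient of $A$
is isomorphic to a simple quotient. Now apply Lemma~\ref{lem-small} and
Theorem~\ref{thm-GGP}.
\end{proof}

\begin{ex}
Let $X$ be the closed unit ball of $\ell^2$ with the weak topology. Dixmier
and Douady constructed a Hilbert $C(X)$-module $H$ with infinite
dimensional fibres, every section of which vanishes somewhere. Its
Pimsner--Toeplitz algebra $\mathcal T(H)$ is a unital continuous field over
$X$ with fibres $\CO_\infty$, and Blanchard \cite{Bl} asked whether it is
properly infinite. Whatever the answer is, Corollary~\ref{cor-field} shows
that $\mathcal T(H)$ has the Global Glimm Property. In particular, each of
its full hereditary subalgebras contains a square-zero element that
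vanishes at no point of $X$.
\end{ex}

\subsection{Weakly purely infinite $C^*$-algebras}

That the Global Glimm Property removes the amplification in weak pure
infiniteness is due to Kirchberg and R\o rdam
\cite[Proposition 4.15]{KR2}. We include the short argument.

\begin{thm}\label{thm-KR}
Let $A$ be a $C^*$-algebra whose simple subquotients form a small class.
Then the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is weakly purely infinite.
\item[(b)] $A$ is purely infinite.
\item[(c)] $A$ is strongly purely infinite.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (b) and (c) are equivalent by \cite[Proposition 5.4]{KR2} and
Theorem~\ref{thm-OA}.(a), and (b) trivially implies (a).

Assume (a), with the integer $n$. By Lemma~\ref{lem-star}, $A$ satisfies
$(*)$. Let $a\in A_+$, $\ep>0$, and $C=C(a,\ep)$. Take $r$ as in
Proposition~\ref{prop-square} and put $c_1=r^*r$. Since $r^*r$ and $rr^*$ are
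orthogonal and Cuntz equivalent,
$$c_1\oplus c_1\precsim r^*r+rr^*\precsim a,\qquad C\subset U(c_1).$$
Repeating this with $c_1$ in place of $a$, and so on, we obtain $c\in A_+$
with $c^{\oplus n}\precsim a$ and $C\subset U(c)$. As $c^{\oplus n}$ is
properly infinite, $c\infle a$. Moreover $(a-\ep)_+\in I(c)$, so
Lemma~\ref{lem-cuntz}.(a) gives $(a-\ep)_+\oplus(a-\ep)_+\precsim a$. This
holds for all $\ep>0$, and hence $a$ is properly infinite.
\end{proof}

Combining the theorem with Lemma~\ref{lem-small}, we see what a
counterexample to the question of Kirchberg and R\o rdam would have to
contain.

\begin{cor}
Suppose that $A$ is weakly purely infinite but not purely infinite. Then
every separable operator space embeds completely isometrically in a simple
subquotient of $A$. If $A$ is separable, then it has uncountably many
pairwise non-isomorphic simple subquotients, none of which is exact or has
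the local lifting property.
\end{cor}

\begin{proof}
The first assertion restates Theorem~\ref{thm-KR}. If the second failed,
the simple subquotients of $A$ would lie in a countable union of classes of
the types (a), (b) and (c) of Lemma~\ref{lem-small}, and so would form a
small class.
\end{proof}

\begin{remark}
The proofs use smallness only for the unital simple quotients of the
hereditary subalgebras $\Her(a)$, and only through
Proposition~\ref{prop-full}. So simple subquotients without nonzero
projections may be ignored in Theorems~\ref{thm-GGP} and~\ref{thm-KR}. We do
not know whether either theorem holds with no smallness assumption at all.
\end{remark}

\end{document}
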